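# The oblique derivative problem for Monge–Ampère and Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the classical solvability of the oblique derivative problem for the Monge–Ampère equation on a uniformly convex domain. They hold in every dimension and for every smooth oblique vector field $\beta$. In particular, the boundary conditions $u_\beta+u=0$ and $u_\beta=\text{const}$, with the constant free, always admit smooth solutions. On strictly $(k-1)$-convex domains, the same results hold for $\sigma_{n-1}$ with every oblique field, and for every $\sigma_k$ when $\beta$ makes an angle less than $\pi/4$ with the normal.

## 1. Introduction

Let $2\le k\le n$ and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. Throughout, $\Omega\subset\mathbb R^n$ is a bounded connected smooth domain that is *strictly $(k-1)$-convex*: the principal curvatures of $\partial\Omega$ lie in $\Gamma_{k-1}$. For $k=n$ this means uniformly convex.

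Let $\nu$ be the outer unit normal. Let $\beta$ be a smooth unit vector field on $\partial\Omega$ with $\cos\theta:=\beta\cdot\nu>0$. We study

$$
\sigma_k(D^2u)=f\ \text{ in }\Omega,\qquad u_\beta+\gamma u=\varphi\ \text{ on }\partial\Omega, \tag{1}
$$

where $f,\gamma,\varphi$ are smooth and $f>0$ on $\overline\Omega$. A function $u\in C^2(\overline\Omega)$ is *admissible* if the eigenvalues of $D^2u$ lie in $\Gamma_k$ on $\overline\Omega$.

### Previous results

For $\beta=\nu$ and uniformly convex $\Omega$, the problem was solved by Lions–Trudinger–Urbas [LTU] when $k=n$, and by Ma–Qiu [MQ] and Qiu–Xia [QX] for all $k$. Guan–Xiang [GX] and Guo [G] studied Neumann problems on manifolds under hypotheses of subsolution type. Lyu [Ly] recently treated rough data, and found singular solutions on strictly $(k-1)$-convex domains for $3\le k\le n-2$.

For general $\beta$, gradient estimates are known [PW], but second derivative estimates have required further assumptions.

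- For $k=n$, X.-J. Wang [W1] obtained generalized solutions. Urbas proved classical solvability in the plane under structural conditions [U1], and in all dimensions when $\beta$ is sufficiently $C^1$-close to $\nu$ [U2]. S.-Y. Li [Li] gave another sufficient condition on the boundary operator.
- Jian–Tu [JTu] proved global $C^{2,\alpha}$ estimates for $k=n=2$. For $k=n\ge3$ they assume a quadratic upper bound for the solution along the boundary.
- Jiang–Trudinger [JT] treated strictly $(k-1)$-convex domains when $\gamma$ is sufficiently large.
- For $k=2$, global estimates are noted in a remark of Hung–Liu–Trudinger, as reported in [Ly, §1].

Thus for $k\ge3$, and in particular for the Monge–Ampère equation in dimensions $n\ge3$, the problem with a general oblique field has remained open. Examples of Pogorelov type show that it cannot be solvable for all data (see §6). The question is therefore to decide when it is solvable.

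### New results

We assume

$$
\textbf{(H)}\qquad k\ge n-1,\qquad\text{or}\qquad \theta<\pi/4\ \text{ on }\partial\Omega .
$$

For the Monge–Ampère equation, (H) is no restriction. In no case do we restrict the derivatives of $\beta$.

**Theorem 1.** Assume (H). The problem

$$\sigma_k(D^2u)=tf\ \text{ in }\Omega,\qquad u_\beta=\varphi\ \text{ on }\partial\Omega$$

has a solution with $t>0$ and $u\in C^\infty(\overline\Omega)$ admissible if and only if some admissible $v$ satisfies $v_\beta<\varphi$ on $\partial\Omega$. The number $t$ is unique, and $u$ is unique up to an additive constant.

If $\varphi>0$, one can take $v=\varepsilon|x|^2$. By scaling, there is therefore always a unique $c>0$ for which $\sigma_k(D^2u)=f$, $u_\beta=c$ has a smooth admissible solution.

Call $w\in C^2(\overline\Omega)$ a *supersolution* of (1) if $w_\beta+\gamma w\ge\varphi$ on $\partial\Omega$, and $\sigma_k(D^2w)\le f$ wherever $D^2w\in\Gamma_k$.

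**Theorem 2.** Assume (H) and $\gamma>0$.

(a) There is $c_0=c_0(k,\Omega,\beta,\gamma)>0$ such that (1) has a smooth admissible solution whenever $\operatorname{osc}(\varphi/\gamma)<c_0(\min f)^{1/k}$. In particular, this holds for every $f$ when $\varphi=0$.

(b) In general, (1) has a smooth admissible solution if and only if there are a supersolution $w$ and an admissible $v$ with $v_\beta+\gamma w<\varphi$ on $\partial\Omega$. The solution is unique.

(c) There is $t_*\in[0,\infty)$ such that (1), with $f$ replaced by $tf$ for $t>0$, has a smooth admissible solution exactly when $t>t_*$.

Both theorems rest on the following estimate, in which $\gamma$ may have any sign.

**Theorem 3.** Assume (H). Let $u\in C^\infty(\overline\Omega)$ be an admissible solution of (1). Suppose that $v\in C^2(\overline\Omega)$ and $\delta>0$ satisfy

$$D^2v-\delta\,\mathrm{Id}\in\Gamma_k\ \text{ in }\overline\Omega,\qquad v_\beta\le u_\beta-\delta\ \text{ on }\partial\Omega .$$

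If $\|u\|_{C^1}$, $\|v\|_{C^1}$, $\|f\|_{C^2}$, $1/\min f$, $\|\gamma\|_{C^3}$ and $\|\varphi\|_{C^3}$ are at most $K$, then

$$\max_{\overline\Omega}|D^2u|\le C(k,\Omega,\beta,K,\delta).$$

The novelty claimed is for $k\ge3$ and $\beta\ne\nu$. The remaining cases overlap with the work cited above. The case $3\le k\le n-2$ with $\max\theta\ge\pi/4$ is not settled here.

### Method

The starting point is S. Chen's boundary estimate for the $\sigma_k$-Yamabe problem [C]. She differentiates the boundary condition twice tangentially, and the equation once normally. This bounds the normal derivative of the Hessian *linearly* in the Hessian. A weight $e^{ax_n}$ with $a$ large then moves the maximum of the Hessian off the boundary, whatever the coefficient in that linear bound. This mechanism is what frees us from conditions on $D\beta$.

In [C], the cost of the weight is absorbed by a term specific to the Schouten tensor, which (1) lacks. We use the weight $e^{A(v-u)}$ instead. Barriers of the form $v-u$ appear for Neumann problems in [JTX, GX]. We must then show that the logarithm of the largest eigenvalue is a subsolution at the maximum point, up to an error independent of $A$.

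For the Euclidean eigenvalue, this is the computation of Pogorelov and Chou–Wang [CW]. An oblique condition forces us to measure eigenvalues in a metric for which $\beta$ is normal. The main new step, in §§3–4, is to choose this metric so that the inequality survives.

## 2. Preliminaries and boundary inequalities

Write $(\lambda|i)$ for $\lambda$ with its $i$th entry deleted. For $\lambda\in\Gamma_k$ with $\lambda_1\ge\dots\ge\lambda_n$, put

$$F_i=\sigma_{k-1}(\lambda|i),\qquad T=\sum_i F_i=(n-k+1)\sigma_{k-1}(\lambda).$$

We use the following standard facts [CNS, CW, HS, W2], where $c=c(n,k)>0$.

- **(F1)** $(\lambda|i)\in\Gamma_{k-1}$, $\ 0<F_1\le\dots\le F_n$, $\ \lambda_k>0$, and $|\lambda_i|\le n\lambda_k$ for $i\ge k$.
- **(F2)** $\sum F_i\lambda_i=k\sigma_k\le nF_1\lambda_1$, and $F_i\ge cT$ for $i\ge k$.
- **(F3)** $\sigma_{k-1}\ge\lambda_1\cdots\lambda_{k-1}$, $\ T\ge c\,\sigma_k^{(k-1)/k}$, and $T\ge c\,\lambda_1^{1/(k-1)}\sigma_k^{(k-2)/(k-1)}$.
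- **(F4)** $\log\sigma_j$ is concave on $\Gamma_j$, and $q_j=\sigma_j/\sigma_{j-1}$ is concave on $\Gamma_{j-1}$. Also $\sum F_iB_{ii}\ge0$ for every symmetric matrix $B\in\Gamma_k$.

For matrices, $|\cdot|$ is the Hilbert–Schmidt norm and $\|\cdot\|$ is the operator norm. Versions of the next lemma appear in [MQ, Ly].

**Lemma 4.** For $\lambda\in\Gamma_k$, we have $\sum F_i|\lambda_i|\le C\lambda_1\sqrt{F_1T}$.

*Proof.* By (F2), $\sum F_i|\lambda_i|\le nF_1\lambda_1+2T\max(-\lambda_n,0)$. So we may assume $\lambda_n<0$. Put $s_j=\sigma_j(\lambda|1,n)$. Then $F_1=s_{k-1}+\lambda_ns_{k-2}$ and $F_n=s_{k-1}+\lambda_1s_{k-2}$, with $s_{k-2}>0$. Newton's inequality gives

$$F_1F_n=s_{k-1}^2+s_{k-2}(\sigma_k-s_k)\ge s_{k-1}^2/k .$$

Since $F_1>0$, we have $s_{k-2}<s_{k-1}/|\lambda_n|$, so $F_n\le C\lambda_1s_{k-1}/|\lambda_n|$. Hence $\lambda_n^2T\le n\lambda_n^2F_n\le C\lambda_1^2F_1$. ∎

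Fix $d\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to the distance to $\partial\Omega$ in a collar. Thus $d_\beta=-\cos\theta$ on $\partial\Omega$. Extend $\nu,\beta,\gamma,\varphi$ constantly along normals in the collar, and cut them off further inside.

For a solution $u$ of (1), let $\lambda$ denote the eigenvalues of $D^2u$, and put

$$F^{ij}=\frac{\partial\sigma_k}{\partial u_{ij}},\qquad L=F^{ij}\partial_{ij},\qquad F(p)=F^{ij}p_ip_j,\qquad G=\beta\cdot Du+\gamma u-\varphi .$$

For the rest of this section, assume the bounds in Theorem 3, and let $M=\max|D^2u|$. By (F3), $T\ge c>0$.

**Lemma 5.** If $M$ is large, then at every boundary point and for every unit tangent vector $\tau$,

$$|D^2u\,\beta|\le CM^{2/3},\qquad |D^3u(\tau,\tau,\beta)|\le C(1+|D^2u|).$$

*Proof.* Since $G=0$ on $\partial\Omega$, we have $|D^2G(\tau,\tau)|\le C|DG|$ there. This gives the second inequality.

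Differentiating the equation gives $Lu_i=f_i$. In the collar $F_1\le F(Dd)$, so Lemma 4 yields

$$|LG|\le C\Big(T+\sum F_i|\lambda_i|\Big)\le C\Big(T+M\sqrt{T\,F(Dd)}\Big).$$

By strict $(k-1)$-convexity, there are $C,\delta_0>0$ with $-D^2d+C\,Dd\otimes Dd-\delta_0\mathrm{Id}\in\Gamma_k$ near $\partial\Omega$. By (F4), $-Ld\ge\delta_0T-CF(Dd)$ there.

Put $\mu=M^{-2/3}$ and $h=d-d^2/(4\mu)$. On $\{d\le\mu\}$,

$$-Lh\ge\frac{\delta_0}{2}T+\frac1{4\mu}F(Dd)\ge c\Big(T+\mu^{-1/2}\sqrt{T\,F(Dd)}\Big).$$

So for a large constant $C_1$ we have $-L(C_1h/\mu)\ge|LG|$. Also $C_1h/\mu\ge|G|$ on $\{d=0\}\cup\{d=\mu\}$. The maximum principle gives $|G|\le C_1h/\mu$ on $\{d\le\mu\}$. Hence $|DG|\le C_1M^{2/3}$ on $\partial\Omega$, which is the first inequality. ∎

As in [LTU], we correct the Hessian by lower order terms. Fix a smooth field $\omega$ equal to $\nu/\cos\theta$ on $\partial\Omega$. The vector $X=DG-D^2u\,\beta$ is an affine function of $(u,Du)$. Set

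$$S=X\otimes\omega+\omega\otimes X,\qquad W=D^2u+S .$$

Then

$$|S|\le C,\qquad |DS|\le C(1+\lambda_1),\qquad |LS|\le C(1+\lambda_1)T. \tag{2}$$

On $\partial\Omega$, for tangent $\tau$,

$$W(\tau,\beta)=DG\cdot\tau=0,\qquad |W(\beta,\beta)|\le CM^{2/3}. \tag{3}$$

## 3. Degenerating Hessians

The next lemma is a form of the strict concavity proved by Huisken–Sinestrari [HS].

**Lemma 6.** Let $j\ge2$, and suppose that $(y|i)\in\Gamma_{j-1}$ for all $i$. If $D^2q_j(y)[b,b]=0$, then $b\in\mathbb Ry$.

*Proof.* Summing over $i$ shows that $y\in\Gamma_{j-1}$. For $j=2$ the claim follows from

$$-D^2q_2(y)[b,b]=\frac1{\sigma_1(y)}\Big|b-\frac{\sigma_1(b)}{\sigma_1(y)}\,y\Big|^2 .$$

For $j\ge3$, put $r_i=q_{j-1}(y|i)>0$. Then $y_i+r_i>0$ and $jq_j=\sum_i y_ir_i/(y_i+r_i)$. With primes denoting derivatives in the direction $b$,

$$jq_j''=\sum_i\left[\frac{y_i^2\,r_i''}{(y_i+r_i)^2}-\frac{2(y_ir_i'-r_ib_i)^2}{(y_i+r_i)^3}\right].$$

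All terms are nonpositive, so all vanish. Choose $i$ with $y_i\ne0$. Then $r_i''=0$, so by induction $(b|i)=t(y|i)$ for some $t$. Hence $r_i'=tr_i$, and then $b_i=ty_i$. ∎

For $\lambda\in\Gamma_k$ and a symmetric matrix $B$, define

$$Z_{ij}=\sqrt{F_i/T}\;B_{ij},\qquad \mathcal Q(B)=-\sigma_k\,D^2(\log\sigma_k)[B,B],$$

where the derivative is taken at $\operatorname{diag}\lambda$. Expanding the principal minors gives

$$\mathcal Q(B)=\mathcal Q(\operatorname{diag}B)+\sum_{i\ne j}\sigma_{k-2}(\lambda|i,j)B_{ij}^2 , \tag{4}$$

and every term on the right is nonnegative.

Consider a sequence of $\lambda\in\Gamma_k$ with $\lambda_k/\lambda_1\to0$. After passing to a subsequence, there is $1\le l\le k-1$ such that

$$\lambda_a/\lambda_k\to\infty\ \ \text{for }a\in J=\{1,\dots,l\},\qquad \lambda_i/\lambda_k\to y_i\in\mathbb R\ \ \text{for }i\in I=\{l+1,\dots,n\}.$$

**Lemma 7.** (a) For $a\in J$ and $i\in I$, the ratio $F_a/T$ tends to $0$, the ratio $F_i/T$ has a positive limit, and $\sigma_{k-2}(\lambda|i,a)=(1+o(1))F_i/\lambda_a$.

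(b) Let $k\ge n-1$. Suppose we are also given symmetric matrices $B$ such that $Z$ converges, $\sum_{i=1}^nF_iB_{ii}=o(T)$, and $\mathcal Q(B)=o(T/\lambda_k)$. Then the $I\times I$ block $V$ of $\lim Z$ satisfies $2\|V\|^2\le|V|^2$.

*Proof.* The statements are invariant under scaling of $\lambda$, so let $\lambda_k=1$. Put $j=k-l$, $\Lambda=\lambda_1\cdots\lambda_l$, $x_a=1/\lambda_a$ for $a\in J$, and $z=(\lambda_i)_{i\in I}$. Then $(x,z)\to(0,y)$, and

$$\sigma_{l+s}(\lambda)=\Lambda\,p_s(x,z),\qquad p_s(x,z)=\sum_{r\ge0}\sigma_r(x)\,\sigma_{s+r}(z). \tag{5}$$

(a) By (F1), $y\in\overline\Gamma_j$, and $y$ has at least $j$ entries $\ge1$. For $j\ge2$ we claim that $(y|i)\in\Gamma_{j-1}$.

This vector lies in $\overline\Gamma_{j-1}$, so it suffices to exclude $\sigma_{j-1}(y|i)=0$. That is immediate if $k=n$, since then all entries are at least $1$. If $k<n$, it would give $\sigma_j(y|i)=\sigma_j(y)\ge0$, so $(y|i)\in\overline\Gamma_j$. Then (F3) would give $\sigma_{j-1}(y|i)\ge1$, a contradiction.

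From (5),

$$F_i/\Lambda\to\sigma_{j-1}(y|i)>0,\qquad F_a/\Lambda=x_a\,(p_j-x_a\partial_{x_a}p_j)\to0. \tag{6}$$

Together with $\sigma_{k-2}(\lambda|i,a)=(F_i-F_a)/(\lambda_a-\lambda_i)$, this proves (a).

(b) By (a), the $I\times I$ block of $B$ converges. Let $b$ be the diagonal of its limit. For $a\in J$ we have $|F_aB_{aa}|=\sqrt{F_aT}\,|Z_{aa}|=o(T)$. Hence

$$\sum_{i\in I}\sigma_{j-1}(y|i)\,b_i=0. \tag{7}$$

If $j=1$, then $V$ is symmetric and trace-free, of size $n-k+1\le2$. The conclusion follows.

Let $j\ge2$. For distinct $i,i'\in I$ we have $\sigma_{k-2}(\lambda|i,i')/\Lambda\to\sigma_{j-2}(y|i,i')>0$. By (4), $V$ is diagonal.

If $\sigma_j(y)=0$, then $k=n-1$ and $y$ has $j+1$ entries. In that case

$$y_i^2\,\sigma_{j-1}(y|i)=y_i\sigma_j(y)-\sigma_{j+1}(y)=-\sigma_{j+1}(y)\qquad\text{for all }i\in I, \tag{8}$$

so $\partial_{x_a}p_j\to\sigma_{j+1}(y)<0$. Since $p_j>0$, formula (6) gives $F_a\ge c\Lambda x_a^2$, whether or not $\sigma_j(y)=0$. As $Z_{aa}$ is bounded, so is $x_aB_{aa}$.

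Let primes denote derivatives in the direction $\operatorname{diag}B$. Then $x_a'=-x_a^2B_{aa}\to0$ and $x_a''=2x_a^3B_{aa}^2\to0$. The function $q_k=p_j/p_{j-1}$ is smooth in $(x,z)$ near $(0,y)$. Therefore $q_k''\to D^2q_j(y)[b,b]$. On the other hand, (F4) gives

$$0\le-\sigma_{k-1}q_k''\le-\sigma_k(\log q_k)''\le\mathcal Q(\operatorname{diag}B)=o(T),$$

so $q_k''\to0$.

By Lemma 6, $b=ty$, and (7) becomes $t\sigma_j(y)=0$. Thus either $V=0$, or (8) holds. In the second case all diagonal entries of $V$ have the same absolute value, and there are at least two of them. ∎

## 4. Proof of Theorem 3

### The test function

Let $\rho=\frac12\min\cos^2\theta$. Choose $\varepsilon\in(0,1]$ and $\kappa\in[0,1)$ as follows.

- **Case 1: $k\ge n-1$.** Put $\varepsilon=\rho/2$ and $\kappa=1-\rho/2$.
- **Case 2: $k\le n-2$ and $\theta<\pi/4$.** Put $\varepsilon=1$ and $\kappa=\max\tan^2\theta$.

Let $0\le\chi\le1$ be a smooth cutoff, supported in the collar and equal to $1$ on $\partial\Omega$. Define smooth positive definite matrix fields

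$$R_0=\sqrt\rho\;\mathrm{Id},\qquad R_1=\big(\mathrm{Id}+\chi\,(\varepsilon\,\beta\otimes\beta-\nu\otimes\nu)\big)^{1/2}. \tag{9}$$

Set $m=\max_{\alpha=0,1}\lambda_{\max}(R_\alpha WR_\alpha)$. Then

$$\rho\lambda_1-C\le m\le2\lambda_1+C. \tag{10}$$

Suppose the theorem fails. Then there is a sequence of solutions and data satisfying its hypotheses, with $M\to\infty$. Fix $A\ge1$, and for each member of the sequence let $x_0$ maximize

$$H=\log m+A(v-u)+\frac{|Du|^2}{M}$$

over $\{m>0\}$. We will prove $A\delta\le C$ with $C$ independent of $A$. This is a contradiction for large $A$.

Below, $C$, $c$ and the constants in $O(\cdot)$ are independent of $A$, whereas $C_A$ and $c_A$ may depend on $A$. All statements hold sufficiently far along the sequence.

Since $H-\log m$ is bounded, $m(x_0)\ge c_AM$. Hence, at $x_0$, we have $|D^2u|\le Cm$, and $T\to\infty$ by (F3).

### Step 1. A boundary maximum

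Suppose $x_0\in\partial\Omega$, and let $\tau_1,\dots,\tau_{n-1}$ be an orthonormal tangent basis. At $x_0$,

$$R_1^2=\sum\tau_i\otimes\tau_i+\varepsilon\,\beta\otimes\beta .$$

So $R_1^{-1}$ maps $\tau_1,\dots,\tau_{n-1},\sqrt\varepsilon\beta$ to an orthonormal basis. Let $m_{\rm tan}$ be the maximum of $W(\tau,\tau)$ over unit tangent vectors. By (3),

$$\lambda_{\max}(R_1WR_1)=\max\{m_{\rm tan},\ \varepsilon W(\beta,\beta)\}.$$

Every unit vector has the form $\tau+s\beta$, with $\tau$ tangent and $|\tau|,|s|\le1/\cos\theta$. So (3) also gives

$$\lambda_{\max}(R_0WR_0)\le\tfrac12\big(m_{\rm tan}^++|W(\beta,\beta)|\big).$$

Since $W(\beta,\beta)=O(M^{2/3})=o(m)$, we conclude that $m=W(\tau,\tau)$ for a unit tangent vector $\tau$.

Put $e=R_1(x_0)^{-1}\tau$, which is a unit vector. The smooth function $\tilde m=W(R_1e,R_1e)$ touches $m$ from below at $x_0$. By Lemma 5 and (2), $|\tilde m_\beta|\le Cm$ there. Therefore

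$$0\le\partial_\beta\Big(\log\tilde m+A(v-u)+\frac{|Du|^2}{M}\Big)\le C-A\delta .$$

We may thus assume that $x_0$ is an interior point.

### Step 2. The inequality at an interior maximum

Choose coordinates with $x_0=0$ and $D^2u(0)=\operatorname{diag}\lambda$. Let $R\in\{R_0,R_1\}$ attain the maximum defining $m(0)$. Put $\widetilde W=RWR$, and let $e$ be a unit eigenvector of $\widetilde W(0)$ with eigenvalue $m$. At $0$, define

$$\xi=Re,\qquad B=\frac{D^3u(\xi,\cdot,\cdot)}{m},\qquad \mathcal C=\frac{m\,\mathcal Q(B)}{T}\ge0 .$$

With $Z$ as in §3, also define

$$\Pi=|ZR|^2-|Z\xi|^2=|ZR\,(\mathrm{Id}-e\otimes e)|^2 .$$

Let $B_i$ be the $i$th column of $B$. By (2),

$$w_i:=\frac{(\partial_i\widetilde W)e}{m}=RB_i+O(1). \tag{11}$$

By (F1), $\widetilde W(0)\ge-\eta m\,\mathrm{Id}$, where $\eta=C(1+\lambda_k)/m\le C$.

Let $w_i^\perp$ be the component of $w_i$ orthogonal to $e$, and put

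$$e(x)=e+\frac1{1+\eta}\sum_i x_iw_i^\perp,\qquad \tilde m(x)=\frac{\widetilde W(e(x),e(x))}{|e(x)|^2}.$$

Then $\tilde m$ touches $m$ from below at $0$. Direct differentiation at $0$ gives

$$\frac{\tilde m_i}{m}=w_i\cdot e,\qquad \frac{\tilde m_{ii}}m\ge\frac{(\partial_{ii}\widetilde W)(e,e)}m+\frac{2}{1+\eta}|w_i^\perp|^2. \tag{12}$$

Differentiating the equation twice in the constant direction $\xi$ gives

$$Lu_{\xi\xi}=f_{\xi\xi}-f_\xi^2/f+m^2\mathcal Q(B).$$

The other terms of $(L\widetilde W)(e,e)$ involve $S$ or derivatives of $R$. By (2), they are bounded by $Cm\,(T+\sum F_i|B_i|)\le CmT(1+|Z|)$. Combining this with (11) and (12), we get

$$\frac{L\log\tilde m}{T}\ge\mathcal C+\frac2{1+\eta}\Pi-|Z\xi|^2-C(1+|Z|).$$

By (F4), $L(v-u)\ge\delta T-kf$. By (F2),

$$L|Du|^2=2\sum F_i\lambda_i^2+2Du\cdot Df\ge cT\lambda_k^2-C .$$

Since $A/T\to0$, the second order condition at the maximum yields

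$$A\delta+\frac{c\lambda_k^2}{M}+\mathcal C+\frac{2}{1+\eta}\Pi-|Z\xi|^2\le C(1+|Z|). \tag{13}$$

### Step 3. Passing to the limit

The first order condition at the maximum, with (11) and (12), gives $|B\xi|\le C_A$. Hence $|Z\xi|\le C_A$ and $\Pi\ge c|Z|^2-C_A$. So (13) implies

$$|Z|+\mathcal C+\lambda_k^2/M\le C_A .$$

Consequently $\lambda_k/\lambda_1\to0$, $\ \eta\to0$, and $\mathcal Q(B)=o(T/\lambda_k)$. The once differentiated equation gives $\sum F_iB_{ii}=f_\xi/m=o(T)$.

Pass to a subsequence along which the index sets $I,J$ of §3 are defined and the choice of $R$ is fixed. We may also assume that $Z$, $\mathcal C$, $e$, $\xi$ and the quantities in (9) at $x_0$ converge in the chosen coordinates.

Along the sequence, $m=W(\xi,\xi)=\sum_{a\in J}\lambda_a\xi_a^2+o(m)$. So (4), Lemma 7(a) and Cauchy–Schwarz give

$$\mathcal C\ge(2-o(1))\sum_{i\in I}\sum_{a\in J}\frac m{\lambda_a}Z_{ia}^2\ge(2-o(1))\sum_{i\in I}\Big(\sum_{a\in J}Z_{ia}\xi_a\Big)^2 .$$

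Also $R^{-1}e=W\xi/m$, and the $I$-components of this vector tend to $0$. Finally, $(Z\xi)_a=\sqrt{F_a/T}\,(B\xi)_a\to0$ for $a\in J$.

From now on, all symbols denote limits. Write $\xi=\xi_J+\xi_I$ according to $\mathbb R^n=\mathbb R^J\oplus\mathbb R^I$, and let $V$ be the $I\times I$ block of $Z$. The preceding facts and (10) give

$$R^{-1}e\perp\mathbb R^I,\qquad |\xi_J|^2\ge\rho,\qquad |Z\xi|\le\sqrt{\mathcal C/2}+|V\xi_I| . \tag{14}$$

### Step 4. The key inequality

We claim that

$$|V\xi_I|^2\le\kappa\,\Pi. \tag{15}$$

If $R=R_0$, then $\xi=\rho R^{-1}e$, so $\xi_I=0$ by (14). Hence we may assume $R=R_1$ and $\xi_I\ne0$.

*Case 1.* Let $P$ be the orthogonal projection onto the subspace of $\mathbb R^I$ orthogonal to $\chi\nu$. This subspace has codimension at most one in $\mathbb R^I$. By (9), $P\le R^2$.

Thus $R^{-1}PR^{-1}\le\mathrm{Id}$, and this matrix annihilates $e$ by (14). It follows that $R^{-1}PR^{-1}\le\mathrm{Id}-e\otimes e$. By Lemma 7(b),

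$$\Pi\ge|ZP|^2\ge|V|^2-\|V\|^2\ge\|V\|^2 .$$

Moreover, $|\xi_I|^2=|Re|^2-|\xi_J|^2\le1+\varepsilon-\rho=\kappa$. This proves (15).

*Case 2.* Put $w=\xi_I$. By (14), $R^{-1}w\perp e$. Hence

$$|Vw|^2\le|Zw|^2\le\Pi\,|R^{-1}w|^2 .$$

We have $Rw\cdot e=Rw\cdot R^{-1}w=|w|^2$. Bessel's inequality for the orthogonal pair $e,\ R^{-1}w$ therefore gives

$$|Rw|^2\,|R^{-1}w|^2\ge|w|^4\big(|R^{-1}w|^2+1\big).$$

The nonzero eigenvalues of $\beta\otimes\beta-\nu\otimes\nu$ are $\pm\sin\theta$. So the spectrum of $R^2$ lies in $[1-s,1+s]$, where $s=\max\sin\theta$. By the Kantorovich inequality, the left side above is at most $|w|^4/(1-s^2)$. Hence $|R^{-1}w|^2\le s^2/(1-s^2)=\kappa$, which proves (15).

### Step 5. Conclusion

By (14), (15) and Cauchy–Schwarz,

$$|Z\xi|^2\le\frac{1+\kappa}2\,(\mathcal C+2\Pi).$$

In particular, $|ZR|^2=\Pi+|Z\xi|^2\le\frac32(\mathcal C+2\Pi)$. Therefore

$$\mathcal C+2\Pi-|Z\xi|^2\ge\frac{1-\kappa}2(\mathcal C+2\Pi)\ge\frac{1-\kappa}{3}|ZR|^2\ge c|Z|^2 .$$

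The limit of (13) now gives $A\delta+c|Z|^2\le C(1+|Z|)$. Hence $A\delta$ is bounded by a constant independent of $A$. This proves Theorem 3. ∎

## 5. Existence

We need a gradient estimate that is independent of $\min f$. Estimates of this kind are known [CW, MQ, PW]. We include a proof of the version we use.

**Lemma 8.** Let $u$ be a smooth admissible solution of (1) with $|u|\le1$. Then $|Du|\le C$, where $C$ depends only on $k,\Omega,\beta$ and upper bounds for $\|f^{1/k}\|_{C^1}$, $\|\gamma\|_{C^2}$ and $\|\varphi\|_{C^2}$.

*Proof.* Put $p=Du-(\varphi-\gamma u)\omega$, $\ Y=R_1^2p$, and $Q=Y\cdot p$. Let $h(u)=-\frac14\log(2-u)$, so that $\frac1{12}\le h'\le\frac14$ and $h''=4h'^2$.

Consider a maximum point of $\log Q+Ad+h(u)$. It suffices to bound $N=|Du|$ there, so suppose $N$ is large. Then $Q$ is comparable to $N^2$, and $DQ=2D^2u\,Y+O(N^2)$.

On $\partial\Omega$ we have $p\cdot\beta=0$, so $Y$ is tangent by (9). Thus $DG\cdot Y=0$, which gives $D^2u(Y,\beta)=O(N^2)$ and $Q_\beta=O(N^2)$. Fix $A$ large enough to exclude a boundary maximum.

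At an interior maximum, diagonalize $D^2u$. The first order condition reads

$$\lambda_iY_i=-\tfrac12Qh'u_i+O(N^2).$$

Since $Y\cdot Du=Q+O(N)$, we get $\sum\lambda_iY_i^2\le-cN^4$. So some index $i$ has $\lambda_i<0$ and $|\lambda_iY_i|\ge cN^3$, and hence $|u_i|\ge cN$. By (F1) and (F2), $F(Du)\ge cTN^2$.

By (F3), $f+|Df|\le CT$, so $|Lp|\le CNT$. The terms of $LQ$ that are linear in $Dp$ are absorbed by the positive term quadratic in $Dp$. Thus $LQ\ge-CN^2T$. The second order condition gives

$$0\ge-CT-F(h'Du+A\,Dd)+h''F(Du)\ge-CT+2h'^2F(Du).$$

Hence $N\le C$. ∎

We also use the standard regularity theory. A $C^2(\overline\Omega)$ bound and a positive lower bound for $f$ confine $D^2u$ to a compact subset of $\Gamma_k$. There $\sigma_k^{1/k}$ is uniformly elliptic and concave. For such equations with smooth oblique boundary conditions, the Evans–Krylov and Lieberman–Trudinger estimates [LT] bound $u$ in $C^{2,\alpha}(\overline\Omega)$. Schauder theory [GT, §6.7] then bounds all higher derivatives.

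### Proof of Theorem 1

If $u$ is a solution, then $v=u+\varepsilon d$ satisfies the condition for small $\varepsilon>0$.

For uniqueness, let $w$ be the difference of two solutions. It satisfies $w_\beta=0$ and a linear elliptic equation $a^{ij}w_{ij}=(t_1-t_2)f$. By the strong maximum principle and Hopf's lemma, $w$ is constant and $t_1=t_2$.

For existence, we may take $v$ smooth by approximation. For $s\in[0,1]$, consider

$$\sigma_k(D^2u)=tf_s,\qquad u_\beta=\varphi_s,$$

where $f_s=(1-s)\sigma_k(D^2v)+sf$ and $\varphi_s=(1-s)v_\beta+s\varphi$. At $s=0$, the pair $(u,t)=(v,1)$ is a solution.

The linearization is $(w,\dot t)\mapsto(Lw-\dot tf_s,\ w_\beta)$. Restricted to $\int w=0$, it is Fredholm of index zero between the usual Hölder spaces. It is injective by Hopf's lemma. So the set of solvable $s$ is open, and it remains to prove uniform estimates.

*Bounds for $t$.* Fix an admissible $\hat v=v+\varepsilon d$ with $\varepsilon>0$. Then $\hat v_\beta\le\varphi_s-c$ for all $s$. So $\hat v-u$ has an interior maximum, at which $tf_s\ge\sigma_k(D^2\hat v)$. Likewise, for large $C$, the function $u+Cd$ has an interior maximum, at which $D^2u\le-CD^2d$. Hence $c\le t\le C$.

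*Bounds for $u$ and $Du$.* Normalize $\max u=0$ and put $a=-\min u$. Lemma 8, applied to $u/(1+a)$, gives $|Du|\le C(1+a)$.

Suppose $a\ge1$. Then $u\le-a/2$ within a fixed distance of a minimum point. This set contains one of finitely many fixed closed balls $\overline B\subset\Omega$. Let $z$ be harmonic in $\Omega\setminus\overline B$, with $z=0$ on $\partial B$ and $z_\beta=1+\max_s\|\varphi_s\|_\infty$ on $\partial\Omega$.

The function $u-z$ is subharmonic and has negative $\beta$-derivative on $\partial\Omega$. So its maximum is attained on $\partial B$. Since $u$ attains the value $0$ on $\partial\Omega$, we get $a\le2\max z\le C$.

Theorem 3, applied with $\hat v$, now gives a uniform $C^2$ bound. Hence the set of solvable $s$ is closed. ∎

### Proof of Theorem 2

*Comparison.* Let $u$ be admissible, with $\sigma_k(D^2u)\ge f$ and $u_\beta+\gamma u=\varphi$. Let $w$ be a supersolution. Then $u+\varepsilon|x|^2-w$ has no interior maximum, and at a boundary maximum $\gamma(u-w)\le C\varepsilon$. Thus $u\le w$.

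This gives uniqueness, and the bound $u\le\max(\varphi/\gamma)$ for solutions of (1). For large $C$, the function $u-C|x|^2$ attains its minimum on $\partial\Omega$, where the boundary condition bounds $u$ from below. Lemma 8, after scaling, then bounds $\|u\|_{C^1}$.

Since $\gamma>0$, the linearized problem is invertible. So solvability persists along any compact smooth path of data on which the hypothesis of Theorem 3 concerning $v$ holds uniformly.

(a) Let $z$ solve $\Delta z=n\binom nk^{-1/k}$ with $z_\beta+\gamma z=0$. By Hopf's lemma, $c_0:=-\max z>0$. By Maclaurin's inequality, $(\min f)^{1/k}z+\max(\varphi/\gamma)$ is a supersolution. So every admissible solution satisfies

$$u_\beta=\varphi-\gamma u\ge\gamma\,\big(c_0(\min f)^{1/k}-\operatorname{osc}(\varphi/\gamma)\big). \tag{16}$$

When the right side is positive, Theorem 3 applies with $v=\varepsilon|x|^2$.

By Theorem 1, there is an admissible $u_0<0$ with $\sigma_k(D^2u_0)=f$ and $(u_0)_\beta=c>0$. It solves (1) with $\varphi=0$ and $\gamma_0=-c/u_0>0$. First deform $\gamma_0$ linearly to $\gamma$, keeping $\varphi=0$. Then deform $0$ linearly to $\varphi$. The constant $c_0$ depends continuously on $\gamma$, so the right side of (16) stays uniformly positive along both paths. This proves (a).

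(b) If $u$ is a solution, take $w=u$ and $v=u+\varepsilon d$.

Conversely, suppose $v$ and $w$ are given. By (a), the problem with right side $tf$ is solvable for large $t$. For $t\ge1$, any solution $u_t$ satisfies $u_t\le w$. Hence

$$(u_t)_\beta\ge\varphi-\gamma w>v_\beta,$$

uniformly in $t$. We can therefore continue the solution down to $t=1$.

(c) The set of solvable $t>0$ is open, and it is nonempty by (a). By (b), it contains every number larger than one of its elements. ∎

## 6. The hypotheses cannot be dropped

**Convexity.** Theorem 1 fails on a spherical annulus with $\beta=\nu$ and $f=\varphi=1$. By uniqueness, a solution would be radial. Its Hessian would then have $n-1$ negative eigenvalues on the inner sphere, contradicting (F1).

**The threshold.** For every $3\le k\le n$, the number $t_*$ can be positive, even on a ball and with $\beta$ uniformly close to $\nu$. The example is a variant of those of Pogorelov and Urbas; compare [Ly].

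Write $x=(x',y)\in\mathbb R^2\times\mathbb R^{n-2}$, let $\Omega=B_{1/3}$, and put

$$U_0=|x'|^{4/3}(1+y_1^2),\qquad U=U_0+\tfrac12\sum_{j=2}^{k-2}y_j^2 .$$

Away from $\Sigma=\{x'=0\}$, the matrix $D^2U$ is nonnegative of rank $k$, and

$$\sigma_k(D^2U)=f:=\tfrac{32}{27}(1+y_1^2)(1-7y_1^2)>0 .$$

Near $\Sigma\cap\partial\Omega$, put

$$\tilde\beta=(-\mu x',\,3y),\qquad \mu=\frac34\Big(1+\frac{6y_1^2}{1+y_1^2}\Big).$$

Then $\tilde\beta\cdot DU_0+U_0=0$ there. Patch $\tilde\beta$ to $\nu$ within a small neighborhood of $\Sigma\cap\partial\Omega$. Set $\beta=\tilde\beta/|\tilde\beta|$ and $\gamma=1/|\tilde\beta|$. Then $\varphi=U_\beta+\gamma U$ is smooth.

Suppose $u$ is an admissible solution of (1), and let $a>1$. By the equation, neither $aU-u$ nor $au-U$ has an interior maximum outside $\Sigma$. Neither has one on $\Sigma$:

- For $aU-u$, no $C^2$ function touches $U$ from above at a point of $\Sigma$.
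- For $au-U$, the function $U$ is constant on an $(n-k+1)$-plane through each point of $\Sigma$, while $D^2u$ has at least $k$ positive eigenvalues.

Both maxima therefore lie on $\partial\Omega$. Using the boundary condition and letting $a\downarrow1$ gives $u=U$, which is not $C^2$. Hence $t_*\ge1$.
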